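\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title{Leaf-to-leaf path lengths and a sum--difference inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbN{\mathbb N}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbR{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}

\begin{document}

\begin{abstract}
How few distinct lengths up to $N$ can the leaf-to-leaf paths have in a large
tree with all degrees 1 or 3? The minimum was known to lie between constant
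multiples of $N^{2/3}$ and $N^{0.91}$. We show that it is at least
$N^{2e/(3e-1)-o(1)}$, where $2e/(3e-1)=0.7598\ldots$, and at most
$N^{0.8241}$ for large $N$. The exact exponent remains open.
The method also lowers the constant in the entropy sum--difference inequality
from $3$ to $e$, and the exponent in Ruzsa's inequality
$|A-B|\le|A+B|^{3/2}$ to $2e/(e+1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Narins, Pokrovskiy and Szab\'o \cite{NPS} studied the lengths of the paths
between leaves in \emph{1--3 trees}, i.e., finite trees in which every vertex
has degree 1 or 3. They found arbitrarily large such trees that miss a fixed
short length, and used them to disprove a conjecture of Erd\H os, Faudree,
Gy\'arf\'as and Schelp \cite{EFGS} on cycles in degree 3-critical graphs.
They conjectured that a large 1--3 tree nevertheless has a positive proportion
of all short lengths.

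Let $f(N)$ be the least integer $k$ such that there are arbitrarily large 1--3
trees with at most $k$ distinct leaf-to-leaf path lengths in $[1,N]$.
Di Braccio, Katsamaktsis, Ma, Malekshahian and Zhao \cite{DKMMZ} refuted the
last conjecture. They proved
\begin{align}\label{old}
 cN^{2/3}\le f(N)\le CN^{0.91},
\end{align}
and posed the problem of finding the correct exponent. The paths in their lower
bound can be taken to start at one and the same leaf, and they show that $2/3$
is optimal under that restriction. A better bound must therefore combine paths
from many leaves.

We improve both sides of \eqref{old}, to
\begin{align}\label{new}
 N^{\gamma_0-o(1)}\le f(N)\le N^{\gamma_1+o(1)},
\end{align}
where
\begin{align}\label{gammas}
 \gamma_0:=\frac{2e}{3e-1}=0.7598\ldots,
 \qquad
 \gamma_1:=\Bigl(2-\frac{\log 2}{\log(1+\sqrt2)}\Bigr)^{-1}=0.8240\ldots;
\end{align}
see Theorems \ref{Tlower} and \ref{Tupper}. This falls short of a complete
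solution, since we do not determine the exponent.

The problem is an additive one. Consider a path in the tree, and suppose that
the branch attached at position $s_i$ contains a leaf at distance $a_i$ from
the path. If $s_i<s_j$, then the distance between the two leaves is
\begin{align}\label{uv}
 a_i+(s_j-s_i)+a_j=u_i+v_j,
 \qquad u_i:=a_i-s_i,\quad v_i:=a_i+s_i.
\end{align}
The differences $v_i-u_i=2s_i$ are all distinct. Thus a tree with few lengths
yields sets with many differences and few sums. The upper bound in \eqref{old}
was obtained in \cite{DKMMZ} by using this connection in the other direction.

The classical bound for finite non-empty sets in an abelian group is Ruzsa's
inequality $|A-B|\,|A|\,|B|\le|A+B|^3$ \cite{Ruzsa96}, which gives
\begin{align}\label{ruzsa}
 |A-B|\le|A+B|^{3/2};
\end{align}
see also \cite{GHR}. The exponent $3/2$ corresponds to the exponent $3/4$ for
$f(N)$. In the first part of the paper (Sections \ref{Sprofile} and
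\ref{Ssum}) we show that $3/2$ is not optimal, and can be replaced by
\begin{align}\label{theta0}
 \theta_0:=\frac{2e}{e+1}=1.4621\ldots.
\end{align}
The idea is to sample many independent points from the two sets, and to study
the entropies of all their sums together.

In a tree we know only the sums $u_i+v_j$ with $i<j$, so this inequality does
not apply directly. In Section \ref{Sordered} we obtain an ordered version, by
passing to a limit in which the entropies depend only on the numbers of sampled
points. The second part of the paper treats trees, with the lower bound in
Section \ref{Slower} and the upper bound in Section \ref{Supper}.
Trees with arbitrary edge lengths are considered in Section \ref{Sweighted}.

\begin{remark}
The main novelty is the lower bound. The trees used for the upper bound are
those of \cite{DKMMZ}. What we add there is a random projection, which allows
any pair of sets to be used in their construction, in particular the simplices
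of Hennecart, Robert and Yudin \cite{HRY}.
\end{remark}

\section{Some notation}\label{Snot}

\subsection*{Trees}
For a tree $T$, let $L_N(T)$ be the set of integers in $[1,N]$ that occur as
the distance between two leaves. If $vw$ is an edge, then the \emph{branch}
$B(v,w)$ is the component of $T-v$ that contains $w$. The \emph{depth} of a
vertex in this branch is its distance from $v$, and $a(v,w)$ is the least depth
of a leaf of $T$ in $B(v,w)$.

\subsection*{Entropy}
All random variables to which we apply the Shannon entropy $H$ take finitely
many values in an abelian group. If $X$ takes its values in a set $A$, then
$H(X)\le\log|A|$, with equality when $X$ is uniform on $A$.

We need three standard inequalities. If $X,Y,Z$ are independent, then
$H(X+Z)-H(Z)$ is the mutual information between $X$ and $X+Z$. Hence
\begin{align}\label{mono}
 H(X+Z)\ge H(Z),
\end{align}
and the data processing inequality gives the inequality of Kaimanovich and
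Vershik \cite{KV},
\begin{align}\label{kv}
 H(X+Y+Z)-H(Y+Z)\le H(X+Z)-H(Z).
\end{align}
The third is the entropy form of Ruzsa's triangle inequality
\cite{Ruzsa09,Tao}, which holds for dependent $X$ and $Y$ too \cite{GMT}:
if $Z$ is independent of the pair $(X,Y)$, then
\begin{align}\label{tri}
 H(X-Y)\le H(X+Z)+H(Y+Z)-H(Z).
\end{align}
Indeed, $H(X+Z,Y+Z)=H(X-Y)+H(X+Z\mid X-Y)$, and the last term is at least
$H(X+Z\mid X,Y)=H(Z)$.

\subsection*{Miscellaneous}
We write $[n]:=\{1,\dots,n\}$ and $A\pm B:=\{x\pm y:x\in A,\,y\in B\}$.
The $m$th Cartesian power of $A$ is $A^m$, the set of non-negative integers is
$\bbN_0$, and $\bbZ_p:=\bbZ/p\bbZ$.

\section{Profiles}\label{Sprofile}

For a function $h:\bbN_0^2\to\bbR$, let
\begin{align}
 \Delta_1h(i,j):=h(i+1,j)-h(i,j),
 \qquad
 \Delta_2h(i,j):=h(i,j+1)-h(i,j).
\end{align}

\begin{definition}
A function $h:\bbN_0^2\to\bbR$ is a \emph{profile} if $h(0,0)=0$ and both
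$\Delta_1h$ and $\Delta_2h$ are non-negative and non-increasing in each of the
two variables.
\end{definition}

The constant $e$ in our results comes from the following inequality.

\begin{theorem}\label{Tprofile}
Let $h$ be a profile, and let $\delta$ be a real number such that
\begin{align}\label{hyp}
 \delta\le h(i+1,j)+h(i,j+1)-h(i,j),\qquad i,j\ge0.
\end{align}
Then, with $a:=\frac12\bigl(h(1,0)+h(0,1)\bigr)$,
\begin{align}\label{p1}
 \delta-a\le e\bigl(h(1,1)-a\bigr).
\end{align}
Furthermore,
\begin{align}\label{p2}
 \delta\le\theta_0\,h(1,1).
\end{align}
\end{theorem}

\begin{proof}
Replacing $h(i,j)$ by $\frac12\bigl(h(i,j)+h(j,i)\bigr)$ preserves the
assumptions and changes neither $a$ nor $h(1,1)$. We may thus suppose that $h$
is symmetric. For $i\ge1$, put
\begin{align}
 x_i:=\delta-h(i,i-1),\qquad
 y_i:=\Delta_2h(i,0),\qquad
 z_i:=\Delta_2h(i,i-1).
\end{align}
Then $0\le z_i\le y_i$ and $z_1=y_1$, and \eqref{p1} says that $x_1\le ey_1$.

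By symmetry, $h(i+1,i)=h(i,i+1)$, and so
\begin{align}\label{A}
 0\le x_i-x_{i+1}=\Delta_2h(i,i-1)+\Delta_2h(i,i)\le2z_i .
\end{align}
Next, \eqref{hyp} with $j=0$ reads $\delta\le h(i+1,0)+y_i$, while
\begin{align}
 h(i+1,i)-h(i+1,0)=\sum_{j=0}^{i-1}\Delta_2h(i+1,j)\ge y_{i+1}+(i-1)z_{i+1}.
\end{align}
Hence
\begin{align}\label{B}
 x_{i+1}\le y_i-y_{i+1}-(i-1)z_{i+1}.
\end{align}

We combine \eqref{A} and \eqref{B} using the weights
\begin{align}
 \alpha_i&:=\int_0^1t^{i-1}(1-t)e^{-t}\,\mathrm dt,\\
 \beta_i&:=\alpha_i-\alpha_{i+1}=\int_0^1t^{i-1}(1-t)^2e^{-t}\,\mathrm dt .
\end{align}
Both sequences are positive and decrease to 0, and $\alpha_1=1/e$.
Integrating the derivative of $t^{i-1}(1-t)^2e^{-t}$ over $[0,1]$, we find
\begin{align}\label{rec}
 2\alpha_1+\beta_1=1,
 \qquad
 2\alpha_i+\beta_i=(i-1)\beta_{i-1},\quad i\ge2 .
\end{align}
For every $m\ge1$, summation by parts and \eqref{A}, \eqref{B} give
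\begin{align}\label{parts}
 \alpha_1x_1-\alpha_{m+1}x_{m+1}
 &=\sum_{i=1}^m\bigl(\alpha_i(x_i-x_{i+1})+\beta_ix_{i+1}\bigr)\notag\\
 &\le\sum_{i=1}^m
 \Bigl(2\alpha_iz_i+\beta_i\bigl(y_i-y_{i+1}-(i-1)z_{i+1}\bigr)\Bigr).
\end{align}
For $2\le i\le m$, the coefficient of $y_i$ in the last sum is
$\beta_i-\beta_{i-1}$. The coefficient of $z_i$ is
$2\alpha_i-(i-2)\beta_{i-1}$, which equals $\beta_{i-1}-\beta_i$ by
\eqref{rec}. Since $2\alpha_1z_1+\beta_1y_1=y_1$, the sum is therefore
\begin{align}
 y_1-\sum_{i=2}^m(\beta_{i-1}-\beta_i)(y_i-z_i)
 -\beta_m\bigl(y_{m+1}+(m-1)z_{m+1}\bigr)\le y_1 .
\end{align}
We have $x_{m+1}\le x_1$ by \eqref{A}, so \eqref{parts} yields
$x_1/e\le y_1+\alpha_{m+1}x_1$. Letting $m\to\infty$ proves \eqref{p1}.

Finally, \eqref{hyp} with $i=j=0$ gives $a\ge\delta/2$. Thus \eqref{p1} implies
$\delta\le e\,h(1,1)-(e-1)\delta/2$, which is \eqref{p2}.
\end{proof}

\section{Sums and differences}\label{Ssum}

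The entropy sum--difference inequality, see Tao \cite{Tao}, is the following
statement with 3 in place of $e$.

\begin{theorem}\label{Tentropy}
Let $X$ and $Y$ be random variables, possibly dependent, with finitely many
values in an abelian group. Let $X'$ and $Y'$ be independent, with the same
distributions as $X$ and $Y$. Then
\begin{align}
 H(X-Y)-\frac{H(X)+H(Y)}2\le e\Bigl(H(X'+Y')-\frac{H(X)+H(Y)}2\Bigr).
\end{align}
Consequently, $H(X-Y)\le\theta_0H(X'+Y')$.
\end{theorem}

\begin{proof}
Let $X_1,X_2,\dots$ be copies of $X$ and $Y_1,Y_2,\dots$ copies of $Y$, all
independent of each other and of $(X,Y)$. Define
\begin{align}\label{hij}
 h(i,j):=H(X_1+\dots+X_i+Y_1+\dots+Y_j).
\end{align}
This is a profile by \eqref{mono} and \eqref{kv}. If we take $Z$ in \eqref{tri}
to be the sum in \eqref{hij}, we obtain \eqref{hyp} with $\delta=H(X-Y)$.
Both claims now follow from Theorem \ref{Tprofile}.
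\end{proof}

\begin{corollary}\label{Csets}
If $A$ and $B$ are finite non-empty subsets of an abelian group, then
\begin{align}
 |A-B|\le|A+B|^{2e/(e+1)}.
\end{align}
\end{corollary}

\begin{proof}
Select one representation $x-y$, with $(x,y)\in A\times B$, of each element of
$A-B$, and let $(X,Y)$ be uniform on the selected pairs. Then
$H(X-Y)=\log|A-B|$, while $H(X'+Y')\le\log|A+B|$.
\end{proof}

\begin{remark}
For $A=B$, the exponent $4/3$ is due to Freiman and Pigaev \cite{FP}.
For two different sets, we know of no earlier improvement of \eqref{ruzsa}.
Note that $X$ and $Y$ in the last proof need not be uniform on $A$ and $B$.
Thus we do not claim any improvement of the inequality
$|A-B|\,|A|\,|B|\le|A+B|^3$ itself.
\end{remark}

For use in Sections \ref{Supper} and \ref{Sweighted}, define
\begin{align}\label{theta}
 \theta:=\sup\frac{\log|A-B|}{\log|A+B|},
\end{align}
taking the supremum over all $r\ge1$ and all finite $A,B\subset\bbZ^r$ with
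$|A+B|\ge2$. Corollary \ref{Csets} shows that $\theta\le\theta_0$.

\begin{example}[simplices]\label{Esimplex}
Hennecart, Robert and Yudin \cite{HRY} showed that
\begin{align}\label{hry}
 \theta\ge\frac{\log(1+\sqrt2)}{\log2}=1.2715\ldots.
\end{align}
We include a short verification. Fix $\eta\in(0,1)$, put
$k:=\lceil(1+\eta)r/2\rceil$, and let $A$ be the set of vectors in $\bbN_0^r$
with coordinate sum at most $k$. Then
\begin{align}
 |A+A|=\binom{r+2k}{r}\le2^{(2+\eta)r+2}.
\end{align}
Let $q:=\sqrt2-1$, and let $\zeta\in\bbZ^r$ have independent coordinates with
$\P(\zeta_i=x)=q^{1+|x|}$, $x\in\bbZ$. This is a symmetric probability
distribution with $\E|\zeta_i|=1$. By the law of large numbers, if $r$ is large,
then with probability at least $1/2$ the sum of the positive parts and the sum
of the negative parts of the $\zeta_i$ both lie within $\eta r/2$ of $r/2$.
Every such vector belongs to $A-A$ and has probability at most
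$q^{(2-\eta)r}$. Hence $|A-A|\ge\frac12(1+\sqrt2)^{(2-\eta)r}$, and
\eqref{hry} follows on letting $r\to\infty$ and then $\eta\to0$.
\end{example}

\section{Ordered families}\label{Sordered}

\begin{definition}
An \emph{$(R,D,S)$-family} is a sequence of pairs $(U_k,V_k)$, $k\in[R]$, of
finite non-empty subsets of an abelian group, such that
\begin{align}
 |U_k-V_k|\ge D\quad\text{for every }k,
 \qquad
 |U_k+V_l|\le S\quad\text{whenever }k<l.
\end{align}
\end{definition}

Although nothing is assumed about $U_k+V_k$, long families obey almost the same
bound as a single pair of sets.

\begin{theorem}\label{Tordered}
For every $\delta>\theta_0$ there is an integer $R=R(\delta)\ge2$ such that
every $(R,D,S)$-family satisfies $D\le S^\delta$.
\end{theorem}

\begin{example}\label{Ecube}
Let $G$ be the group of all functions $\{0,1\}^R\to\bbZ_2$. Let $U_k$ and $V_k$
consist of the functions supported on $\{\omega:\omega_k=0\}$ and on
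$\{\omega:\omega_k=1\}$, respectively. Then $U_k+V_k=U_k-V_k=G$, while
$|U_k+V_l|=|G|^{3/4}$ for $k\ne l$. Thus the sumsets $U_k+V_k$ can be much
larger than $S$. Moreover, $\theta_0$ in Theorem \ref{Tordered} cannot be
replaced by any number less than $4/3$.
\end{example}

We prove Theorem \ref{Tordered} by extracting a limit from a sequence of
counterexamples. The following compactness lemma is the argument used by Brunel
and Sucheston \cite{BS} to construct spreading models.

\begin{lemma}\label{Llimit}
Suppose that a number $h_n(i,j;I)\in[0,i+j]$ is given for all $n\ge1$,
$i,j\ge0$ and $I\subseteq[n]$ with $|I|=i+j$. Then there exist a function
$h:\bbN_0^2\to\bbR$ and sets $J_n\subseteq[n]$ such that, along a subsequence,
$|J_n|\to\infty$ and
\begin{align}\label{limit}
 \max_{I\subseteq J_n,\ |I|=i+j}\bigl|h_n(i,j;I)-h(i,j)\bigr|\to0
\end{align}
for every fixed $i,j\ge0$.
\end{lemma}

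\begin{proof}
Fix $m\ge1$. For $r\le m$, give each $r$-element set $I\subseteq[n]$ the colour
\begin{align}
 \bigl(\lfloor m\,h_n(i,r-i;I)\rfloor\bigr)_{i=0}^r .
\end{align}
The number of colours is bounded in terms of $m$. Apply Ramsey's theorem for
$r=1,\dots,m$ in turn. For all large $n$, this gives an $m$-element set
$J\subseteq[n]$ such that the colour of a subset of $J$ depends only on its
size. Hence, if $i+j\le m$, the numbers $h_n(i,j;I)$ with $I\subseteq J$ differ
from each other by at most $1/m$.

Choose such $n=n_m$ and $J=J_{n_m}$ for every $m$, with $n_m$ increasing.
For each $(i,j)$ the numbers in question are bounded, so a diagonal argument
gives a further subsequence along which \eqref{limit} holds for all $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tordered}]
Suppose that the claim fails for some $\delta>\theta_0$. Then, for every
$n\ge1$, there is an $(n+2,D_n,S_n)$-family with $D_n>S_n^\delta\ge1$.
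Delete its first and last pairs, and index the others by $[n]$. Each remaining
set is a summand of a sumset of size at most $S_n$, so
$|U_k|,|V_k|\le S_n$. In particular $1<D_n\le S_n^2$, and thus $S_n>1$.

As in the proof of Corollary \ref{Csets}, choose random pairs
$(X_k,Y_k)\in U_k\times V_k$ with
\begin{align}\label{big}
 H(X_k-Y_k)=\log|U_k-V_k|\ge\delta\log S_n ,
\end{align}
and let the pairs be independent for different $k$. For
$I=\{k_1<\dots<k_{i+j}\}\subseteq[n]$, define
\begin{align}\label{Z}
 Z(i,j;I):=X_{k_1}+\dots+X_{k_i}+Y_{k_{i+1}}+\dots+Y_{k_{i+j}}
\end{align}
and $h_n(i,j;I):=H\bigl(Z(i,j;I)\bigr)/\log S_n\in[0,i+j]$.
Let $h$ and $J_n$ be given by Lemma \ref{Llimit}.

The terms in \eqref{Z} are independent, since their indices are distinct.
Moreover, deleting any of them leaves a sum of the same form. We may therefore
apply \eqref{mono} and \eqref{kv} to such sums with $I\subseteq J_n$, and pass
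to the limit by \eqref{limit}. This shows that $h$ is a profile.

Next, take $I\subseteq J_n$ with $|I|=i+j+1$, and let $k$ be its $(i+1)$th
smallest element. The variable $Z:=Z(i,j;I\setminus\{k\})$ is independent of
$(X_k,Y_k)$, and
\begin{align}
 Z+X_k=Z(i+1,j;I),\qquad Z+Y_k=Z(i,j+1;I).
\end{align}
Hence \eqref{tri}, \eqref{big} and \eqref{limit} show that $h$ satisfies
\eqref{hyp}.

Finally, $X_k+Y_l\in U_k+V_l$ for $k<l$, so $h(1,1)\le1$. Now \eqref{p2} gives
$\delta\le\theta_0$, a contradiction.
\end{proof}

\section{The lower bound}\label{Slower}

\begin{theorem}\label{Tlower}
Let $\gamma<\gamma_0=2e/(3e-1)$. If $N$ is sufficiently large, then every 1--3
tree $T$ with at least $2^N$ vertices satisfies $|L_N(T)|\ge N^\gamma$.
In particular, $f(N)\ge N^{\gamma_0-o(1)}$.
\end{theorem}

We first show that if there are few lengths, then every branch has a leaf at
small depth. A reduction of this kind is also made in \cite{DKMMZ}.

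\begin{lemma}\label{Lnear}
Let $T$ be a 1--3 tree, and put $\ell:=|L_N(T)|$ and $M:=2\ell+8$.
If $4M\le N$, then $a(v,w)<M$ for every branch $B(v,w)$.
\end{lemma}

\begin{proof}
Suppose not, and choose a branch $B(v,w)$ with $a(v,w)\ge M$ that is minimal
under inclusion. All its vertices of depth less than $M$ have two children, so
it has $2^{M-1}$ vertices of depth $M$. If $z$ is one of these and $y$ is its
parent, then $a(y,z)\le M-1$ by minimality. We thus find $2^{M-1}$ distinct
leaves with depths in $[M,2M-2]$. Among them there is a set $\Lambda$ of at
least $2^{M-1}/M$ leaves with a common depth $d$.

Call $g$ a branching depth if two leaves in $\Lambda$ have their last common
ancestor at depth $g$. These two leaves are at distance $2(d-g)\le4M\le N$, so
there are at most $\ell$ branching depths. When we go from depth $g$ to depth
$g+1\le d$, the number of ancestors of $\Lambda$ at most doubles, and it is
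unchanged unless $g$ is a branching depth. Hence $|\Lambda|\le2^\ell$.
It follows that $2^{\ell+7}\le2\ell+8$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlower}]
Since $\gamma_0=1/(2-1/\theta_0)$, we can choose $\delta>\theta_0$ with
\begin{align}\label{choice}
 \gamma<\frac1{2-1/\delta}<1.
\end{align}
Let $R=R(\delta)$ be as in Theorem \ref{Tordered}, and let $\ell$ and $M$ be as
in Lemma \ref{Lnear}. If $M>N/(2R)$, then $\ell\ge N^\gamma$ for large $N$.
Assume therefore that $M\le N/(2R)$. Then $4M\le N$, and
\begin{align}\label{Q}
 Q:=\Bigl\lfloor\frac N{2MR}\Bigr\rfloor\ge\frac N{4MR}.
\end{align}

Rooting at a leaf shows that a 1--3 tree of diameter $d$ has at most $2^d$
vertices. Hence $T$ contains a path $w_0w_1\dotsm w_N$. For $0<i<N$, the vertex
$w_i$ has a third neighbour, and by Lemma \ref{Lnear} the corresponding branch
contains a leaf at some depth $a_i\in[M]$.

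For $k\in[QR]$, let $I_k:=\{(k-1)M+1,\dots,kM\}$ and
\begin{align}
 U_k:=\{a_i-i:i\in I_k\},\qquad V_k:=\{a_i+i:i\in I_k\}.
\end{align}
The set $U_k-V_k$ contains $-2i$ for every $i\in I_k$, so $|U_k-V_k|\ge M$.
Let $k<l$, $i\in I_k$ and $j\in I_l$. By \eqref{uv}, the sum $(a_i-i)+(a_j+j)$
is the distance between two leaves, and it is at most $2M+QRM\le N$.
Furthermore, $j-i$ differs from $(l-k)M$ by less than $M$. Consequently,
\begin{align}
 U_k+V_l\subseteq L^{(l-k)},
 \qquad\text{where }
 L^{(t)}:=L_N(T)\cap\bigl((t-1)M,(t+3)M\bigr].
\end{align}

No integer belongs to more than four of the sets $L^{(t)}$. Thus
$\sum_{q=1}^Q|L^{(rq)}|\le4\ell$ for each $r\in[R]$. By averaging and
\eqref{Q}, some $q\in[Q]$ satisfies
\begin{align}
 \sum_{r=1}^R|L^{(rq)}|\le\frac{4R\ell}Q\le\frac{8R^2M^2}N=:S.
\end{align}
For this $q$, the pairs $(U_{kq},V_{kq})$, $k\in[R]$, form an
$(R,M,S)$-family. Theorem \ref{Tordered} gives $M\le S^\delta$, that is,
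\begin{align}
 M^{2-1/\delta}\ge\frac N{8R^2}.
\end{align}
Since $M=2\ell+8$, the result follows from \eqref{choice}.
\end{proof}

\section{The upper bound}\label{Supper}

\begin{theorem}\label{Tupper}
With $\theta$ as in \eqref{theta},
\begin{align}
 f(N)\le N^{1/(2-1/\theta)+o(1)}.
\end{align}
In particular, by \eqref{hry}, $f(N)\le N^{\gamma_1+o(1)}$.
\end{theorem}

The construction needs a difference set that contains every residue modulo some
integer. The next lemma shows that this costs only a logarithmic factor.

\begin{lemma}\label{Lproject}
Let $A,B\subset\bbZ^r$ be finite sets with $2\le|A+B|\le|A-B|$, and let
$\beta:=\log|A+B|/\log|A-B|$. There is a constant $C$ such that, for every
sufficiently large prime $p$, some sets $U,V\subseteq\bbZ_p$ satisfy
\begin{align}
 V-U=\bbZ_p,\qquad |U+V|\le Cp^\beta\log p.
\end{align}
\end{lemma}

\begin{proof}
Let $m$ be the least integer with $|A-B|^m\ge p$. Then
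\begin{align}\label{power}
 |A^m+B^m|=|A+B|^m\le|A+B|\,p^\beta.
\end{align}
Choose $F\subseteq B^m-A^m$ with $|F|=p$. The coordinates of the vectors in $F$
are bounded independently of $p$, so for large $p$ these vectors are distinct
modulo $p$. Under a uniformly random homomorphism
$\varphi:\bbZ^{rm}\to\bbZ_p$, two of them therefore have the same image with
probability $1/p$. Hence we can fix $\varphi$ such that fewer than $2p$ pairs
$(x,y)\in F^2$ satisfy $\varphi(x)=\varphi(y)$. The Cauchy--Schwarz inequality
then gives $|\varphi(F)|>p/2$.

Let $W$ consist of $\lceil\log_2p\rceil$ independent uniform elements of
$\bbZ_p$. A given residue lies outside $\varphi(F)+W$ with probability less than
$1/p$, so $\varphi(F)+W=\bbZ_p$ for some choice of $W$. Take
$U:=\varphi(A^m)$ and $V:=\varphi(B^m)+W$, and use \eqref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tupper}]
Let $\beta$, $p$, $U$ and $V$ be as in Lemma \ref{Lproject}. For each integer
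$i\ge1$, choose $u_i\in U$ and $v_i\in V$ with $v_i-u_i\equiv2i$, and let
$a_i\in[p]$ satisfy $a_i\equiv u_i+i$; all congruences are modulo $p$. Then
\begin{align}\label{cong}
 a_i-i\equiv u_i,\qquad a_i+i\equiv v_i .
\end{align}

Following \cite{DKMMZ}, take a path $w_0w_1\dotsm w_{n+1}$, with $n$ arbitrarily
large. For each $i\in[n]$, join $w_i$ by an edge to the root of a complete
binary tree $T_i$ of height $a_i-1$. The result is a 1--3 tree $T$, in which
all leaves of $T_i$ are at distance $a_i$ from $w_i$.

Two leaves of the same $T_i$ are at an even distance less than $2p$.
By \eqref{uv} and \eqref{cong}, the distance between leaves of $T_i$ and $T_j$,
$i<j$, has its residue in $U+V$. Likewise, the distances from $w_0$ and from
$w_{n+1}$ to the leaves of the trees $T_i$ have their residues in $V$ and in
$U+n+1$, respectively. The only remaining distance is $n+1$. Since
$|U|,|V|\le|U+V|$, we obtain
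\begin{align}
 f(N)\le p+1+3|U+V|\Bigl(\frac Np+1\Bigr).
\end{align}
Now choose the prime $p$ between $\frac12N^{1/(2-\beta)}$ and
$N^{1/(2-\beta)}\le N$. This gives
$f(N)=O\bigl(N^{1/(2-\beta)}\log N\bigr)$, and $\beta$ can be taken arbitrarily
close to $1/\theta$.
\end{proof}

\begin{remark}
By Theorem \ref{Tupper}, any lower bound $f(N)\ge N^{\gamma-o(1)}$ with
$\gamma>3/4$ implies $\theta<3/2$. Thus one cannot pass the exponent $3/4$ for
trees without improving \eqref{ruzsa} for sets of integer vectors. Similarly,
any improvement of Theorem \ref{Tlower} would give $\theta<\theta_0$, and any
improvement of \eqref{hry} would lower $\gamma_1$.
Example \ref{Ecube} shows that sharpening Theorem \ref{Tordered} alone cannot
take the lower bound beyond $4/5$.

We do not know whether $\log f(N)/\log N$ converges, nor whether the bound in
Theorem \ref{Tupper} is sharp.
\end{remark}

\section{Arbitrary edge lengths}\label{Sweighted}

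We end with the analogous problem when the edges have arbitrary positive real
lengths and all distances are counted. Let $g(n)$ be the least number of
distinct leaf-to-leaf distances in such a finite tree, given that some path
contains $n$ vertices of degree at least 3.

\begin{theorem}\label{Tweighted}
As $n\to\infty$,
\begin{align}
 n^{1/\theta_0-o(1)}\le g(n)\le n^{1/\theta+o(1)}.
\end{align}
In particular, $n^{0.6839}\le g(n)\le n^{0.7865}$ for all large $n$.
\end{theorem}

\begin{proof}
Let the $n$ vertices have positions $s_1<\dots<s_n$ along the path. At each of
them, choose a leaf in a branch off the path, and define $u_i$ and $v_i$ by
\eqref{uv}. Fix $\delta>\theta_0$ and let $R=R(\delta)$. Take $R$ consecutive
blocks of $\lfloor n/R\rfloor$ indices, and let $U_k$ and $V_k$ be the sets of
values $u_i$ and $v_i$ in block $k$. If the tree has $S$ distinct leaf-to-leaf
distances, these sets form an $(R,\lfloor n/R\rfloor,S)$-family. Theorem
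\ref{Tordered} gives $S\ge\lfloor n/R\rfloor^{1/\delta}$, which proves the lower
bound.

For the upper bound, let $A$, $B$ and $\beta$ be as in Lemma \ref{Lproject}, and
let $m$ be the least integer with $|A-B|^m\ge n$. Map $A^m$ and $B^m$ into
$\bbR$ by one injective homomorphism, and translate the images to sets $U$ and
$V$ of positive numbers. Choose $n$ pairs $(u_i,v_i)\in U\times V$ such that
$s_i:=(v_i-u_i)/2$ is strictly increasing. Take a path with vertices at the
positions $s_i$, and attach a leaf at $s_i$ by an edge of length $(u_i+v_i)/2$.
By \eqref{uv}, all distances between these leaves lie in $U+V$.

Finally, attach one more leaf at each end of the path, so that its $n$ vertices
all have degree 3. The new distances lie in a translate of $V$ or a translate
of $U$, except for the distance between the two new leaves. Hence
$g(n)\le3|A+B|^m+1=O(n^\beta)$, and we let $\beta$ tend to $1/\theta$.
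The numerical bounds follow from \eqref{theta0} and \eqref{hry}.
\end{proof}

\end{document}
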